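\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\N{{\mathbb N}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Blocking in the asymmetric shortest queue model]{The blocking probability of the asymmetric shortest queue model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two exponential servers with finite buffers receive a Poisson flow of customers who join the shortest queue. Dester, Fricker and Tibi computed the stationary blocking probability when the two queues are identical. It is determined here for arbitrary service rates, tie-breaking probabilities, capacities and load. For a common capacity $K$, the reciprocal of the blocking probability is the $K$th Taylor coefficient of an explicit series of algebraic functions, which converges geometrically for all values of the parameters. The singularities of this series are located, and the asymptotics in $K$ follow at every load. The reciprocal blocking probabilities are then shown to satisfy a linear recurrence with polynomial coefficients if and only if the service rates are equal, so that a finite sum of exponentials exists only in the case already known. Unequal capacities are finally reduced to equal ones. For identical servers, this gives an explicit rational generating function.
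\end{abstract}

\maketitle

\section{Introduction}

The exact theory of two queues under the \emph{join-the-shortest-queue} (JSQ) policy mostly concerns unbounded buffers. For identical servers, it rests on the generating function analysis of Kingman \cite{Kingman} and of Flatto and McKean \cite{FM}. For different service rates, Adan, Wessels and Zijm \cite{AWZ} expand the stationary distribution along a binary tree of product forms by the \emph{compensation approach}, and Cohen \cite{Cohen} determines the poles and residues of its generating functions. Tail asymptotics for heterogeneous servers are given by Foley and McDonald \cite{FMcD} and by Kobayashi, Sakuma and Miyazawa \cite{KSM}.

With finite buffers, the first quantity of interest is the probability that a customer is lost. After the computational work of Conolly \cite{Conolly} and the perturbation analysis of Knessl and Yao \cite{KY}, Dester, Fricker and Tibi \cite[Theorem~1]{DFT} found its value $B_K$ for two identical queues with capacity $K$ and load $\rho$:
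\begin{equation}\label{DFT}
\frac1{B_K}=\frac{\rho^{-2K}+(1-\rho)(2\rho)^{-K}-\rho(2-\rho)}{(1-\rho)(2-\rho)},\qquad \rho\ne1,2 .
\end{equation}
Tibi \cite{Tibi} went on to study buffer overflow by martingale methods, again for dynamics that are invariant under exchange of the queues. The proof of \eqref{DFT} uses a short chain of relations between values of a generating function. As explained in \cite[Section~4]{DFT}, different service rates turn this chain into an infinite tree, and the blocking probability is left undetermined there. We know of no later formula for it.

The present paper removes all symmetry assumptions from \cite[Theorem~1]{DFT}. Theorem~\ref{main} gives $\sum_K s^K/B_K$ for any service rates, tie-breaking probabilities and load. Propositions~\ref{spectral} and~\ref{asymptotics} split $1/B_K$ into finitely many exponential terms and one integral, and give its asymptotics. The formula of Theorem~\ref{main} is an infinite series, and one may ask for a finite expression like \eqref{DFT}. Theorem~\ref{nogo} shows that there is none whenever the rates differ, with no exceptional value of the parameters. Theorem~\ref{unequal} treats two different capacities. For three or more queues we only obtain a negative result, valid for almost all rates (Corollary~\ref{many}). The case of three or more identical servers is not settled.

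The method is to work with mean hitting times rather than with the balance equations. A single solution of a Poisson equation on $\N^2$ contains the blocking probabilities for all capacities, a point of view close to that of \cite{Tibi}. We apply to it the kernel argument of \cite{Kingman,DFT}. The binary tree that results is a counterpart of the one in \cite{AWZ}; see also \cite{HRT} for compensation applied to harmonic functions. The sum over this tree may diverge, and Euler summation is used to make it converge. Ruling out a recurrence by propagating singularities along a functional equation is an idea from lattice path enumeration \cite{MR}.

Section~\ref{equal} computes the blocking probability for equal capacities and derives its asymptotics. Section~\ref{recurrences} deals with linear recurrences, and Section~\ref{different} with unequal capacities.

The model is as follows. The time unit is chosen so that the Poisson arrival rate is $1$. Queue $i\in\{1,2\}$ has one exponential server with rate $a_i>0$. A customer joins the shortest of the queues that are not full, and is lost if both are full. Ties go to queue $i$ with probability $p_i\ge0$, where $p_1+p_2=1$. We write
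\[
i'=3-i,\qquad r=a_1+a_2,\qquad \rho=1/r,\qquad \sigma=1+r .
\]
For capacities $K$ and $L$, the queue-length process is irreducible, and the blocking probability $B_{K,L}$ is the stationary probability of $(K,L)$. We set $B_K=B_{K,K}$.

\section{The model with equal capacities}\label{equal}

In this section and the next, the queues are labelled so that $d=a_1-a_2\ge0$. The object to be computed is
\[
R(s)=\sum_{K\ge0}R_Ks^K,\qquad R_K=1/B_K .
\]

\subsection{Hitting times and functional equations}

Let $Q$ be the generator of the process with infinite capacities, which need not be ergodic, and let $\tau_K$ be its hitting time of $(K,K)$. Started at $x\in\{0,\dots,K\}^2$, the process stays in this square until $\tau_K$, and a run of $2K$ arrivals forces a visit to $(K,K)$. Uniformization at rate $\sigma$ thus gives $\E_x\tau_K\le 2K\sigma^{2K}$. By the strong Markov property,
\[
h(x)=\E_{(0,0)}\tau_K-\E_x\tau_K
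\]
does not depend on $K\ge\max(x_1,x_2)$. This function satisfies $h(0,0)=0$ and $Qh=1$ on $\N^2$. It grows at most exponentially, so the generating functions below converge near the origin.

Let $Q_K$ be the generator for capacity $K$. Then $Q_Kh=1$ except at $(K,K)$, where the arrival terms are missing. Since $Q_Kh$ has stationary mean zero,
\begin{equation}\label{RK}
R_K=p_1h(K+1,K)+p_2h(K,K+1)-h(K,K).
\end{equation}
With $e_1,e_2$ the unit vectors, define
\begin{gather*}
D(s)=\sum_{k\ge0}h(k,k)s^k,\qquad f_i(s)=\sum_{k\ge1}\big(h(k,k)-h((k,k)-e_i)\big)s^k,\\
\Phi_i(t)=\frac1{1-t}+a_{i'}(1-t)\sum_{k\ge0}h(ke_{i'})t^k .
\end{gather*}
The equation $Qh=1$ on the diagonal and relation \eqref{RK} read, respectively,
\begin{equation}\label{diag}
R=\frac1{1-s}+a_1f_1+a_2f_2,\qquad (1-s)D=sR+p_2f_1+p_1f_2 .
\end{equation}
Let $f$ be the column vector with entries $f_1,f_2$, and put
\[
M(s)=\begin{pmatrix}a_1+a_2p_2+a_1a_2s&a_2(p_1+a_2s)\\ a_1(p_2+a_1s)&a_2+a_1p_1+a_1a_2s\end{pmatrix},
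\qquad c(s)=\frac s{1-s}\begin{pmatrix}1+a_2\\1+a_1\end{pmatrix},
\]
\[
W_i(s,u)=\big(M(s)f(s)+c(s)\big)_i-uf_i(s),\qquad
\kappa_i(u)=\frac{u(\sigma-u)-a_i}{a_1a_2}.
\]
By the first relation in \eqref{diag},
\begin{equation}\label{WR}
1+W_i(s,u)=(p_i+a_{i'}s)R(s)+\frac{p_{i'}}{1-s}+(rp_{i'}-u)f_i(s).
\end{equation}

\begin{lemma}\label{kernel}
If $|s|$ is small and $\kappa_i(u)=s$, then $\Phi_i(a_is/u)=1+W_i(s,u)$.
\end{lemma}

\begin{proof}
Take $i=1$ and $s\neq0$; the argument for $i=2$ is the same. Put $A(t)=\sum_kh(0,k)t^k$ and $H=\sum_{j\ge0,n\ge1}h(j,j+n)s^jt^n$. Multiplying $Qh(j,j+n)=1$ by $s^jt^n$ and summing over $j\ge0$, $n\ge1$ gives
\begin{multline*}
\Big(\frac ts+\frac{a_1s}t+a_2t-\sigma\Big)H+\Big(\frac ts+a_2t-a_1\Big)D(s)+a_1f_1(s)\\
+\Big(a_1-\frac ts\Big)A(t)=\frac t{(1-s)(1-t)}.
\end{multline*}
For $t=a_1s/u$, the coefficient of $H$ is zero and that of $D$ is $1+a_2-u$. Multiply by $1-s/t=1-u/a_1$ and use
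\[
(a_1-u)(1+a_2-u)=a_1a_2(1-s),\qquad (a_1-u)(1-u)=a_2u(1-t).
\]
The result is
\[
\Phi_1(t)=a_2(1-s)D(s)+(a_1-u)f_1(s)+\frac1{1-s}.
\]
By \eqref{diag}, this equals the right-hand side of \eqref{WR}.
\end{proof}

Let $s_i=(\sigma^2-4a_i)/(4a_1a_2)$. Since $s_1-1/a_1=(1-r)^2/(4a_1a_2)$, we have $1/a_1\le s_1\le s_2$. The solutions of $\kappa_i(u)=s$ are
\[
u_i(s)=\frac\sigma2+\sqrt{a_1a_2(s_i-s)}\qquad\text{and}\qquad \bar u_i(s)=\sigma-u_i(s),
\]
with the principal square root. They are holomorphic in $\Omega=\C\setminus[s_1,\infty)$. They are continuous on the set $\overline\Omega$ obtained by adding the two sides of the cut, and $\Re u_i\ge\sigma/2$ on $\overline\Omega$. Define
\[
\psi_i(s)=\frac{a_is}{u_i(s)^2}=\kappa_i\Big(\frac{a_i}{u_i(s)}\Big).
\]
As $|a_i/u_i|\le2a_i/\sigma<\sigma/2$, we have $\bar u_i\circ\psi_i=a_i/u_i$. The quantity $a_i\kappa_i(u)/u$ is invariant under $u\mapsto a_i/u$. Lemma~\ref{kernel} therefore gives, near $0$,
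\begin{equation}\label{inv}
W_i\big(s,u_i(s)\big)=W_i\big(\psi_i(s),\bar u_i(\psi_i(s))\big).
\end{equation}

A finite set of points will play a special role. Put $\ell=\max(1,r)$ and $\ell'=\min(1,r)$, so that $\ell+\ell'=\sigma$ and $\ell\ell'=r$. Let $\zeta_0=\ell^{-2}$ and $\zeta'=(\ell')^{-2}$; these are $1$ and $\rho^2$ in increasing order. One checks that
\begin{equation}\label{special}
\kappa_i(x)=1/a_i\quad\text{and}\quad\kappa_i(a_i/x)=x^{-2}\qquad\text{for }x\in\{\ell,\ell'\}.
\end{equation}
In particular $u_i(1/a_i)=\ell$ and $\psi_i(1/a_i)=\zeta_0$.

\begin{lemma}\label{geometry}
(i) On $\overline\Omega$, the map $\psi_i$ takes values in $\Omega$, and $|\psi_i(s)|\le q|s|$ with $q=4a_1/\sigma^2<1$. It is real and positive exactly on $(0,s_i]$, which it maps increasingly onto $(0,\hat s_i]$, where $\hat s_i=\kappa_i(2a_i/\sigma)<1/a_{i'}$.

(ii) Let $\zeta_0<\zeta_1=1/a_1<\dots<\zeta_m$ be the longest sequence such that $\psi_1(\zeta_k)=\zeta_{k-1}$, which is finite by (i), and let
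\[
Z=\{1,\ \rho^2,\ 1/a_2,\ \zeta_1,\dots,\zeta_m\}.
\]
Then $\psi_1^{-1}(Z)=\{\zeta_1,\dots,\zeta_m\}$ and $\psi_2^{-1}(Z)=\{1/a_2\}$. If $a_1/\ell'<\sigma/2$, then $m=1$. Otherwise $m\ge2$ and $\zeta_2=\zeta'$.
\end{lemma}

\begin{proof}
(i) The bound follows from $|u_i|\ge\sigma/2$. On the half-plane $\Re u<\sigma/2$, the function $\kappa_i$ is real only for real $u$, and it is increasing there. Hence $\psi_i(s)$ is real only for $s\le s_i$, where it is increasing, with maximum $\hat s_i=(1-4a_i/\sigma^2)/a_{i'}$. Finally $\hat s_1<s_1$ and $\hat s_2<1/a_1\le s_1$.

(ii) By (i), a point of $Z$ has at most one preimage under $\psi_i$, and it has none if it is at least $1/a_{i'}$. So only $\zeta'$ needs to be examined. If $r=1$, then $\zeta'=\zeta_0$, $\zeta_1=s_1$ and $m=1$. Let $r\ne1$, so that $a_i/\ell'>2a_i/\sigma$. If $a_i/\ell'<\sigma/2$, then both $\ell'$ and $a_i/\ell'$ lie in $(2a_i/\sigma,\sigma/2)$. By \eqref{special}, $1/a_i$ and $\zeta'$ then exceed $\hat s_i$ and have no preimage under $\psi_i$. This always applies to $i=2$, because $\sigma\ell'>r\ge2a_2$. If $a_1/\ell'\ge\sigma/2$, then $u_1(\zeta')=a_1/\ell'$ and $\psi_1(\zeta')=\kappa_1(\ell')=\zeta_1$.
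\end{proof}

\subsection{Stationary blocking probability}

Let $U=\diag(u_1,u_2)$ and $w=u_1+u_2-\sigma$. The next factorization is what allows all parameter values to be treated together.

\begin{lemma}\label{det}
One has
\[
\det(U-M)=\tfrac12\,(w+1)(w-r)(p_1u_1+p_2u_2).
\]
On $\overline\Omega$, this can vanish only at $s=\rho^2$.
\end{lemma}

\begin{proof}
With $z=a_1a_2s$, the determinant is
\[
(u_1-a_1)(u_2-a_2)-(u_1-a_1)(z+a_1p_1)-(u_2-a_2)(z+a_2p_2).
\]
From $(u_2-u_1)w=d$ and $z=a_1a_2-(u_1-a_1)(u_1-1-a_2)$, we get
\begin{gather*}
u_1-a_1=\frac{(w+1)(w-d)}{2w},\qquad u_2-a_2=\frac{(w+1)(w+d)}{2w},\\
z=a_1a_2-\frac{(w^2-1)(w^2-d^2)}{4w^2}.
\end{gather*}
Substitution gives $(w+1)(w-r)\big(w^2+\sigma w+(p_2-p_1)d\big)/(4w)$, and the quadratic factor equals $2w(p_1u_1+p_2u_2)$. Since $\Re u_i\ge\sigma/2$, a zero requires $w=r$. In that case $u_1=\sigma-a_1/r$, so $s=\rho^2$ by \eqref{special}.
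\end{proof}

Define a matrix $S$, a vector $\gamma$, and an operator $T$ on $\C^2$-valued functions by
\begin{gather*}
S=I-(2U-\sigma I)(U-M)^{-1},\qquad \gamma_i=c_i-c_i\circ\psi_i,\\
(Ty)_i=(Sy)_i\circ\psi_i .
\end{gather*}
These involve only the parameters of the model. The iterates of $T$ are finite sums of algebraic functions:
\[
(T^n\gamma)_{i_0}(s)=\sum_{i_1,\dots,i_n\in\{1,2\}}S_{i_0i_1}(s^{(1)})\cdots S_{i_{n-1}i_n}(s^{(n)})\,\gamma_{i_n}(s^{(n)}),
\]
where $s^{(0)}=s$ and $s^{(k+1)}=\psi_{i_k}(s^{(k)})$.

\begin{theorem}\label{main}
Let $\omega=|a_1-a_2|/(a_1+a_2)$. For all values of the parameters, the series
\begin{equation}\label{series}
Y=(1-\omega)\sum_{n\ge0}\big(\omega I+(1-\omega)T\big)^n\gamma
\end{equation}
converges uniformly, at a geometric rate, on each compact subset of $\Omega\setminus Z$. For $|s|<\min(1,\rho^2)$,
\begin{equation}\label{formula}
\sum_{K\ge0}\frac{s^K}{B_K}=\frac1{1-s}+2\,\frac{a_1(u_2-rp_1)\,Y_1+a_2(u_1-rp_2)\,Y_2}{(w+1)(w-r)(p_1u_1+p_2u_2)} .
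\end{equation}
Moreover, $\Phi_1$ and $\Phi_2$ are determined near $0$ by
\begin{equation}\label{Phi}
\Phi_i\big(a_is/u_i(s)\big)=1+c_i(s)-Y_i(s).
\end{equation}
\end{theorem}

\begin{proof}
Define $Y=(U-M)f$ near $0$. Then $Y(0)=0$ and
\[
W_i(s,u_i)=c_i-Y_i,\qquad W_i(s,\bar u_i)=c_i-Y_i+(2u_i-\sigma)f_i=c_i-(SY)_i .
\]
Hence \eqref{Phi} is Lemma~\ref{kernel}, and \eqref{inv} becomes
\begin{equation}\label{fix}
Y=\gamma+TY .
\end{equation}
The row vector $(a_1,a_2)$ times the adjugate of $U-M$ is $\big(a_1(u_2-rp_1),\,a_2(u_1-rp_2)\big)$. So \eqref{formula} holds near $0$, by \eqref{diag} and Lemma~\ref{det}. It remains to show that this $Y$ is given by \eqref{series}.

Fix a small $\varepsilon>0$. Let $\mathcal H_n$ be the Banach space of bounded holomorphic maps from $\{|s|<\varepsilon\}$ to $\C^2$ that are $O(s^n)$ at $0$. Put $T_\omega=\omega I+(1-\omega)T$. Equation \eqref{fix} reads $(I-T_\omega)Y=(1-\omega)\gamma$ in $\mathcal H_1$, and we claim that $T_\omega$ has spectral radius less than $1$ on this space.

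Each $\mathcal H_n$ is invariant under $T$. By the Schwarz lemma, the norm of $T$ on $\mathcal H_n$ is $O(q^n)$, so $T_\omega$ is a strict contraction of $\mathcal H_n$ for large $n$. It is thus enough to examine the quotients $\mathcal H_n/\mathcal H_{n+1}$ for $n\ge1$. There $T$ acts as $-P_n$, where
\[
P_n=\diag(q_1^n,q_2^n)\,(M-\bar U)\,(U-M)^{-1},\qquad q_i=a_i/u_i^2,\quad \bar U=\sigma I-U,
\]
and all functions are evaluated at $s=0$.

Since $\kappa_i$ is positive at $1$, $a_i$ and $r$, these three numbers lie in $(\bar u_i,u_i)$. The matrix $M$ is nonnegative, with row sums $r$. Therefore $U-M$ has a positive determinant and a nonnegative inverse. Also $M-\bar U$ is nonnegative, with determinant
\[
(a_1-\bar u_1+a_2p_2)(a_2-\bar u_2+a_1p_1)-a_1a_2p_1p_2>0 .
\]
So $P_n$ is a nonnegative $2\times2$ matrix with positive determinant, and its eigenvalues are real and positive. It maps the positive vector $(u_i-r)_i$ to $(q_i^n(r-\bar u_i))_i$. From $r-\bar u_i=u_i-1$ and $(u_i-r)(u_i-1)=a_{i'}$, we get
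\[
q_i^n\,\frac{r-\bar u_i}{u_i-r}\le\frac{a_i}{a_{i'}}\Big(1-\frac1{u_i}\Big)^2<\frac{a_1}{a_2}=\frac{1+\omega}{1-\omega}.
\]
The eigenvalues of $P_n$ are thus less than $(1+\omega)/(1-\omega)$, and those of $\omega I-(1-\omega)P_n$ lie in $(-1,\omega)$. This proves the claim, and \eqref{series} for $|s|<\varepsilon$.

By Lemmas~\ref{geometry} and~\ref{det}, the functions $y_n=T_\omega^n\gamma$ are holomorphic in $\Omega\setminus Z$. If $E$ is a compact subset of $\Omega\setminus Z$, so is $E'=\psi_1(E)\cup\psi_2(E)$, and
\[
\sup_E|y_{n+1}|\le\omega\sup_E|y_n|+C_E\sup_{E'}|y_n| .
\]
Geometric decay on $E'$ therefore implies geometric decay on $E$. Finitely many steps $E\mapsto E'$ lead into $\{|s|<\varepsilon\}$, which proves the convergence statement. As $\min Z=\zeta_0<s_1$, identity \eqref{formula} extends to $|s|<\zeta_0$.
\end{proof}

\begin{remark}
The weight $\omega$ is needed because $T$ can have spectral radius larger than $1$. For $p_1=0$, the matrix $P_1$ is triangular and has the eigenvalue $(a_1/a_2)(1-1/u_1(0))^2$. This tends to infinity when $a_2\to0$ with $a_1>1$ fixed.
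\end{remark}

\begin{remark}
For a given $K$, no limit has to be taken. By \eqref{fix}, the $n$th Taylor coefficient of $Y$ follows from the previous ones by inverting the $2\times2$ matrix $I+P_n$, and the first $K$ coefficients give $B_K$.
\end{remark}

\subsection{Singularities and asymptotics}

The next result is the asymmetric form of the decomposition \eqref{DFT} into exponentials.

\begin{proposition}\label{spectral}
The functions $Y$, $f$ and $R$ are meromorphic in $\Omega$, with no pole outside $Z$, and they extend continuously to $\overline\Omega\setminus Z$. For $K\ge0$,
\[
\frac1{B_K}=-\sum_{\zeta\in Z\cap\Omega}\ \Res_{s=\zeta}\frac{R(s)}{s^{K+1}}+\frac1{2\pi\mathrm i}\int_\Gamma\frac{R(s)}{s^{K+1}}\,ds .
\]
Here $\Gamma$ comes from $+\infty$ below the cut, turns closely around $s_1$, and returns above the cut. If $Z\subset\Omega$, the last term is $\pi^{-1}\int_{s_1}^\infty\Im R(s+\mathrm i0)\,s^{-K-1}ds$.
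\end{proposition}

\begin{proof}
By induction on $n$, equation \eqref{fix} continues $Y$ meromorphically to $\Omega\cap\{|s|<\varepsilon q^{-n}\}$. It also gives the boundary values, since $\psi_i(\overline\Omega\setminus Z)\subset\Omega\setminus Z$. Lemma~\ref{det} transfers these properties to $f$ and $R$. As $s\to\infty$, we have $\psi_i(s)\to-1/a_{i'}$, so $Y$ is bounded. Also $u_1\sim u_2$, both of order $|s|^{1/2}$. Thus $R(s)=O(1/|s|)$ by \eqref{formula}, and the contour in Cauchy's formula for $R_K$ can be pushed to infinity.
\end{proof}

The condition $a_1/\ell'<\sigma/2$ is equivalent to $d<\min(1,r^2)$. Under it, the only possible exponentials are $1$, $\rho^{-2K}$, $a_1^K$ and $a_2^K$. For $a_1=a_2$ they are the three exponentials of \eqref{DFT}, whose asymptotics are listed in \cite[Proposition~1]{DFT}. For different rates, the asymptotics are as follows.

\begin{proposition}\label{asymptotics}
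Let $a_1>a_2$ and $K\to\infty$. If $r=1$, then $1/B_K-2K$ converges exponentially fast. If $r\ne1$, then
\[
\frac1{B_K}-\frac1{1-r}\ \sim\
\begin{cases}
C_1\,r^{2K}&\text{if }r^2>a_1,\\
C_2\,K\,r^{2K}&\text{if }r^2=a_1,\\
-\dfrac{2(v-rp_1)\,a_1^{K+1}}{(v+1-r)(v-2r)(p_1+p_2v)}&\text{if }r^2<a_1,
\end{cases}
\]
where $v=\big(\sigma+\sqrt{\sigma^2-8a_2}\big)/2$. In the first two cases, the constant $C_k=\lim_{s\to\rho^2}(1-r^2s)^kR(s)$ is finite and nonzero.
\end{proposition}

\begin{proof}
Let $N$ be the stationary total number of customers. Balancing the flows between consecutive levels gives $\P(N=n-1)\le r\,\P(N=n)$ for $1\le n\le 2K$, with equality when $n>K$. Hence
\begin{equation}\label{bounds}
\sum_{k=0}^Kr^k\le R_K\le\sum_{k=0}^{2K}r^k .
\end{equation}
Apart from $1$ and $\rho^2$, all singularities of $R$ lie in $[1/a_1,\infty)$. By \eqref{fix} and Lemma~\ref{geometry}, $Y-c$ is holomorphic at each point of $(0,1/a_1)$. Note also that $w'<0$ on $(0,s_1)$.

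If $r>1$, the point $\rho^2$ is thus at most a simple pole, and it is the only possible singularity in $|s|\le\rho$. The lower bound in \eqref{bounds} shows that it is a pole.

If $r\le1$, then $u_i(1)=1+a_{i'}$ and $Y_i\sim u_i(1)/(1-s)$ at $s=1$. For $r=1$, we have $w(1)=1$ and $w'(1)=-1/2$. Formula \eqref{formula} then gives $R\sim2(1-s)^{-2}$, which proves the first assertion.

Now let $r<1$. The row sums of $(U-M)(1)$ are $(1-r)u_i(1)$. So $f_1$, $f_2$ and $R$ are all equivalent to $1/((1-r)(1-s))$ at $s=1$. If $r^2>a_1$, the next singularity is $\rho^2$. It is at most a simple pole, and the upper bound in \eqref{bounds} shows that it is a pole.

If $r^2\le a_1$, the next singularity is $1/a_1<s_1$. We have
\[
W_1(s,\bar u_1(s))\sim\frac{\sigma-2a_1}{(1-r)(1-s)}\quad(s\to1),\qquad
\psi_1'(1/a_1)=\frac{a_1(\sigma-2a_1)}{1-r}.
\]
By \eqref{inv}, $Y_1\sim-1/(1-a_1s)$ at $1/a_1$, while $Y_2$ is holomorphic there. At this point $u_1=1$, $u_2=v$ and $w-r=v-2r$. The last quantity is positive if $r^2<a_1$ and zero if $r^2=a_1$. The two remaining cases follow from \eqref{formula}.
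\end{proof}

\section{Linear recurrences in the capacity}\label{recurrences}

A sequence is \emph{P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients. This class contains all finite sums of exponentials with polynomial coefficients, and all finite sums of hypergeometric terms. A sequence is P-recursive if and only if its generating function is \emph{D-finite}, that is, satisfies a nontrivial linear differential equation with polynomial coefficients. Algebraic functions are D-finite, and D-finiteness is preserved by sums, products and rational substitutions \cite{Stanley}. A D-finite function can be continued along any path avoiding a fixed finite set, and its continuations are D-finite.

\begin{theorem}\label{nogo}
For every load and all tie-breaking probabilities, the sequence $(1/B_K)_{K\ge0}$ is P-recursive if and only if $a_1=a_2$.
\end{theorem}

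If $a_1=a_2$, the ordered queue lengths form a Markov process whose rates do not involve $p_1$, so \eqref{DFT} applies, by continuity when $\rho=1,2$. The converse results from the next two lemmas.

\begin{lemma}\label{rational}
If $a_1>a_2$ and $R$ is D-finite, then $f_1$ and $f_2$ are rational.
\end{lemma}

\begin{proof}
Since $s_1<s_2$, the functions $u_2$ and $\psi_2$ are holomorphic near $(0,s_1]$, the endpoint $s_1$ included. By \eqref{fix}, $Y_2$ is meromorphic there. Eliminating $f_2$ through $Y_2=(u_2-M_{22})f_2-M_{21}f_1$ gives
\[
(Mf+c)_1=\alpha f_1+\beta,\qquad R=\tilde\alpha f_1+\tilde\beta,
\]
where $\beta$ and $\tilde\beta$ are meromorphic near $(0,s_1]$, and
\[
\alpha=M_{11}+\frac{M_{12}M_{21}}{u_2-M_{22}},\qquad \tilde\alpha=a_1\frac{u_2-rp_1}{u_2-M_{22}}.
\]

Let $u^-<u^+$ be the zeros of $\kappa_1$, and let $\mathcal I=(u^-,u^+)$. Through $s=\kappa_1(u)$, regard $\alpha,\beta,\tilde\alpha,\tilde\beta$ as meromorphic functions of $u$ near $\mathcal I$. They are invariant under $u\mapsto\sigma-u$. The map $\theta(u)=\sigma-a_1/u$ is an increasing bijection of $\mathcal I$ whose orbits increase to $u^+$. For $u\in(\sigma/2,u^+)$, put $\varphi(u)=f_1(\kappa_1(u))$. With $u^*=a_1/u$, relation \eqref{inv} reads
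\begin{equation}\label{qdiff}
(\alpha(u)-u)\,\varphi(u)+\beta(u)=(\alpha(u^*)-u^*)\,\varphi(\theta(u))+\beta(u^*).
\end{equation}
This continues $\varphi$ meromorphically along the whole of $\mathcal I$, where \eqref{qdiff} remains true. Let $\chi(u)=\varphi(u)-\varphi(\sigma-u)$. Adding \eqref{qdiff} at $u$ and at $u^*$ removes $\beta$ and gives
\begin{equation}\label{hom}
\Lambda\chi=(\bar\Lambda\chi)\circ\theta,\qquad\text{where }\ \Lambda=\alpha-u,\quad\bar\Lambda=\alpha-\sigma+u .
\end{equation}
Neither $\Lambda$ nor $\bar\Lambda$ is identically zero, by the symmetry of $\alpha$.

The function $\tilde\alpha\varphi+\tilde\beta$ is a continuation of $R\circ\kappa_1$, so it is D-finite. Subtracting its image under $u\mapsto\sigma-u$ and dividing by the nonzero algebraic function $\tilde\alpha$ shows that $\chi$ is D-finite. We deduce that $\chi=0$.

The variable $z=\log\big((u-u^-)/(u^+-u)\big)$ maps the upper half-plane onto the strip $0<\Im z<\pi$, and $\mathcal I$ onto the real line. It turns $\theta$ into the translation by $\delta=\log(u^+/u^-)>0$. The function
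\[
(u_2-\sigma/2)^2=(u-\sigma/2)^2+d
\]
has exactly one zero in the strip, and this zero is simple. Let $x_0$ be its real part. In the rest of this paragraph, continuations are meromorphic and go from the real line into the strip. The functions $\Lambda$ and $\bar\Lambda$ continue to each of the parts $\Re z>x_0$ and $\Re z<x_0$. Being D-finite, $\chi$ continues to $|\Re z|>C$ for some $C$. Repeated use of \eqref{hom} then continues it to $\Re z>x_0$ and to $\Re z<x_0$. By \eqref{hom} once more, $\Lambda\chi$ continues to $\Re z>x_0-\delta$, and $\bar\Lambda\chi$ to $\Re z<x_0+\delta$. Both products, and their difference $(\sigma-2u)\chi$, thus continue to the rectangle $|\Re z-x_0|<\delta$. If $\chi$ were not identically zero, then $\Lambda$, and hence $u_2$, would continue to this rectangle. This is impossible, since $(u_2-\sigma/2)^2$ has a simple zero there.

So $\varphi(u)=\varphi(\sigma-u)$. The function $\mathcal W=\Lambda\varphi+\beta$ therefore equals $W_1(\kappa_1(u),u)$ on both halves of $\mathcal I$, and \eqref{qdiff} becomes $\mathcal W(u)=\mathcal W(a_1/u)$. By Proposition~\ref{spectral}, $W_1(\kappa_1(u),u)$ is meromorphic in the half-plane $\Re u<\sigma/2$, which contains the closed disk $|u|\le\sqrt{a_1}$. The invariance extends $\mathcal W$ meromorphically to the Riemann sphere, so $\mathcal W$ is rational. Now
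\[
f_1(\kappa_1(u))=\frac{\mathcal W(\sigma-u)-\mathcal W(u)}{2u-\sigma},\qquad
(Mf+c)_1(\kappa_1(u))=\mathcal W(u)+uf_1(\kappa_1(u)).
\]
These are rational in $u$ and invariant under $u\mapsto\sigma-u$, hence rational in $s$. Since $M_{12}\not\equiv0$, the function $f_2$ is rational too.
\end{proof}

\begin{lemma}
If $a_1>a_2$, then $f_1$ and $f_2$ are not both rational.
\end{lemma}

\begin{proof}
Suppose they are. By Proposition~\ref{spectral}, their finite poles lie in $Z$. The functions $\mathcal W_i(u)=W_i(\kappa_i(u),u)$ are rational, and $\mathcal W_i(u)=\mathcal W_i(a_i/u)$ by \eqref{inv}. Each finite pole $u$ of $\mathcal W_i$ satisfies $\kappa_i(u)\in Z$.

\smallskip
\emph{Step 1: if $a_i\ne1$, then $1/a_i$ is a pole of $f$.}
We have $R(s)\to+\infty$ as $s\uparrow\zeta_0$, by Proposition~\ref{asymptotics}. The function $\mathcal W_i$ is regular at $u_i(\zeta_0)$, because $\psi_i(\zeta_0)\notin Z$. So \eqref{WR} forces $f_i$ to have a pole at $\zeta_0$. Since $\mathcal W_i(\bar u_i)-\mathcal W_i(u_i)=(u_i-\bar u_i)f_i$, the function $\mathcal W_i$ has a pole at $\bar u_i(\zeta_0)=a_i/\ell$. It then has a pole at $\ell$, and $\kappa_i(\ell)=1/a_i$. As $c$ is regular away from $1$, the claim follows.

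\smallskip
\emph{Step 2: a further point of $Z$.}
Let $a_i\ne1$, $s=1/a_i$ and $j=i'$. If $\mathcal W_j$ were regular at both solutions of $\kappa_j(u)=s$, then its divided difference $-f_j$ would be regular at $s$, even for a double root. The same would hold for $(Mf)_j$, and hence for $f_i$, since $M_{ji}(s)>0$. This contradicts Step~1. So one solution $u$ is a pole of $\mathcal W_j$, and $\kappa_j(a_j/u)\in Z$. For $s>s_j$ this number is not real, by Lemma~\ref{geometry}(i). Therefore $s\le s_j$. This excludes $r=1$, since then $a_2\neq1$ and $1/a_2>1/a_1=s_1$.

Let $J_j=(\hat s_j,s_j)$, which is the image of $(2a_j/\sigma,\sigma/2)$ under $\kappa_j$. The map
\[
\iota_j(x)=\kappa_j\big(a_j/\bar u_j(x)\big)=a_jx/\bar u_j(x)^2
\]
is a decreasing involution of $J_j$. As $1/a_i>\hat s_j$, we have proved the following.
\begin{itemize}
\item[$(*)$] If $a_i\ne1$ and $\psi_j(1/a_i)\notin Z$, then $1/a_i\in J_j$, the point $\bar u_j(1/a_i)$ is a pole of $\mathcal W_j$, and $\iota_j(1/a_i)\in Z\cap J_j$.
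\end{itemize}
At $1/a_i$ we have $u_j\bar u_j=2a_j$, so that
\begin{equation}\label{iota}
\iota_j(1/a_i)=\frac{\big(\sigma+\sqrt{\sigma^2-8a_j}\big)^2}{16a_1a_2}.
\end{equation}
If $\iota_j$ fixes $1/a_i$, then $\bar u_j=\sqrt{a_j}$ and $u_j=2\sqrt{a_j}$ there, whence $a_j=\sigma^2/9$. Finally, by \eqref{special} and the proof of Lemma~\ref{geometry}, $\iota_2$ exchanges $1/a_2$ and $\zeta'$. If $m=1$, then likewise $\iota_1$ exchanges $1/a_1$ and $\zeta'$.

\smallskip
\emph{Step 3: the case $m=1$.}
Here $\psi_j(1/a_i)\notin Z$ and $Z\cap J_j\subset\{1/a_1,1/a_2,\zeta'\}$ for both choices of $(i,j)$. Let $a_i\ne1$. Then $\iota_j(1/a_i)$ cannot be $\zeta'=\iota_j(1/a_j)$, so by $(*)$ it is $1/a_j$ or $1/a_i$. Accordingly,
\[
a_i=(\ell')^2\qquad\text{or}\qquad a_j=\sigma^2/9 .
\]
The first alternative also holds when $a_i=1$, since then $\ell'=1$. As $a_1\ne a_2$, the same alternative cannot hold for both choices of $(i,j)$. Hence $a_i=(\ell')^2=\sigma^2/9$ for some $i$. Then $\ell=2\ell'$ and $r=\ell\ell'=2a_i$, which contradicts $a_1\ne a_2$.

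\smallskip
\emph{Step 4: the case $m\ge2$.}
Now $\{\zeta_0,\zeta_2\}=\{1,\rho^2\}$, so $a_1\ne1$ and $1/a_1<\zeta'$. By $(*)$, $\iota_2(1/a_1)$ is a point of $Z$ larger than $\iota_2(\zeta')=1/a_2$. Since $\zeta_{m-1}\le\hat s_1<1/a_2$, it follows that
\[
\zeta_{m-1}<1/a_2<\zeta_m=\iota_2(1/a_1).
\]
In particular $1/a_2\notin\{1,\rho^2\}$ and $\psi_1(1/a_2)\notin Z$. By $(*)$ again, $\iota_1(1/a_2)$ is $\zeta_m$ or $1/a_2$. The first possibility gives $a_1=a_2$ by \eqref{iota}. In the second, $\mathcal W_1$ has a pole at $\sqrt{a_1}$. Its order is even, because $\sqrt{a_1}$ is a fixed point of $u\mapsto a_1/u$.

However, $Y-c$ is regular at $\zeta_0$, and only one of $c$ and $1/\det(U-M)$ has a pole there, which is simple. So $f$ has a simple pole at $\zeta_0$. By \eqref{inv}, and since $\psi_2'(1/a_2)\neq0$, the function $Y_2$ has at most a simple pole at $1/a_2$, while $Y_1$ is regular there. Thus $f$ has at most a simple pole at $1/a_2$, and so has $\mathcal W_1$ at $\sqrt{a_1}$. This contradiction completes the proof of the lemma and of Theorem~\ref{nogo}.
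\end{proof}

\begin{corollary}\label{many}
Consider $n\ge3$ queues with capacity $K$ under JSQ, with arrival rate $1$, service rates $a_1,\dots,a_n$ and uniform tie-breaking. If the rates are algebraically independent over $\mathbb Q$, the reciprocal blocking probabilities $R_K$ do not form a P-recursive sequence.
\end{corollary}

\begin{proof}
Each $R_K$ is a rational function of the rates, with rational coefficients. A recurrence of order and degree at most $N$ exists if and only if all maximal minors vanish in the matrix $(K^iR_{K+j})$, with rows $K\in\N$ and columns $(i,j)\in\{0,\dots,N\}^2$. If they vanish at algebraically independent rates, they vanish identically. Fix $a_1\ne a_2$ and let $a_3,\dots,a_n\to0$. The limiting chain has a single closed class, in which queues $3,\dots,n$ are full. Hence $R_K$ tends to its value for two queues. The minors then vanish for two queues, contrary to Theorem~\ref{nogo}.
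\end{proof}

\section{The model with unequal capacities}\label{different}

Queue $1$ now has capacity $K$ and queue $2$ has capacity $K+n$, with $n\ge0$. No order is imposed on $a_1$ and $a_2$; formulas \eqref{series}--\eqref{Phi} are symmetric in the labels. Define polynomials in $t$ by $F_0=0$, $G_0=1$ and
\begin{equation}\label{FG}
F_{j+1}=a_1F_j+G_j,\qquad G_{j+1}=G_j+a_2(1-t)F_{j+1}.
\end{equation}
Explicitly, $F_j=(\xi_+^j-\xi_-^j)/(\xi_+-\xi_-)$, where $\xi_\pm$ are the roots of $\xi^2-(\sigma-a_2t)\xi+a_1$. Write $[t^k]$ for the coefficient of $t^k$. Let $X(t)=\sum_{n\ge0} x_nt^n$ and $V(t)=\sum_{n\ge0} v_nt^n$, where
\[
x_0=R_K,\qquad x_n=[t^{K+n}](F_{K+1}\Phi_1)\quad(n\ge1),\qquad
v_n=\frac{[t^{K+n+1}](G_K\Phi_1)-1}{a_2}.
\]
Both $R_K$ and $\Phi_1$ are given by Theorem~\ref{main}.

\begin{theorem}\label{unequal}
For all values of the parameters and all $K\ge0$, as power series in $t$,
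\begin{equation}\label{general}
\sum_{n\ge0}\frac{t^n}{B_{K,K+n}}=\frac{G_KX-a_2tF_{K+1}V}{G_K-a_2tF_{K+1}} .
\end{equation}
If $a_1=a_2=a$, this reduces to
\begin{equation}\label{symm}
\sum_{n\ge0}\frac{t^n}{B_{K,K+n}}=\frac{1}{(1-rt)B_K}+\frac t{(1-t)(1-rt)}\left(1-\frac{a^{K+1}G_K}{G_K-atF_{K+1}}\right).
\end{equation}
\end{theorem}

\begin{proof}
Functions of the state are extended to $(-1,k)$ by their value at $(0,k)$. Let $\nabla_ih(x)=h(x)-h(x-e_i)$. For $j<k$, the equation $Qh=1$ reads
\begin{equation}\label{step}
\nabla_1h(j+1,k)=a_1\nabla_1h(j,k)+1+a_2\nabla_2h(j,k).
\end{equation}
Together with $\nabla_1\nabla_2=\nabla_2\nabla_1$, the definition of $\Phi_1$ and \eqref{FG}, this gives by induction on $j$
\begin{align*}
\nabla_1h(j,k)&=[t^k](F_j\Phi_1)&&(k\ge j),\\
1+a_2\nabla_2h(j,k)&=[t^k](G_j\Phi_1)&&(k>j).
\end{align*}
Thus $x_n=\nabla_1h(K+1,K+n)$ for $n\ge1$, and $v_n=\nabla_2h(K,K+n+1)$ for $n\ge0$.

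Consider the process with capacities $K$ and $\infty$. For $k\ge K$, it can leave $\{0,\dots,K\}\times\{0,\dots,k\}$ only from $(K,k)$. The construction of $h$, applied to the hitting times of these corners, yields a solution $\tilde h$ of the Poisson equation for this process. It agrees with $h$ on $\{0,\dots,K\}^2$. The argument for \eqref{RK} and the Poisson equation at $(K,k)$ give
\begin{align}
1/B_{K,k}&=\nabla_2\tilde h(K,k+1)&&(k\ge K),\label{one}\\
1/B_{K,k}&=1+a_1\nabla_1\tilde h(K,k)+a_2\nabla_2\tilde h(K,k)&&(k>K).\label{two}
\end{align}

Put $E_j(t)=\sum_{n\ge1}(\tilde h-h)(j,K+n)\,t^n$. Both $h$ and $\tilde h$ satisfy \eqref{step} for $j<K<k$, so that
\[
E_{j+1}-E_j=a_1(E_j-E_{j-1})+a_2(1-t)E_j\qquad(0\le j<K).
\]
By \eqref{FG}, $E_j=G_jE_0$ and $E_j-E_{j-1}=a_2(1-t)F_jE_0$ for $0\le j\le K$. Let $\mathcal R$ be the left-hand side of \eqref{general}. Write $\tilde h=h+(\tilde h-h)$ in \eqref{one} and \eqref{two}, and use \eqref{step} at $j=K$ in the latter. We obtain
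\[
\mathcal R=V+\frac{1-t}t\,G_KE_0,\qquad \mathcal R=X+a_2(1-t)F_{K+1}E_0 .
\]
Since $G_K(0)\ge1$, eliminating $E_0$ proves \eqref{general}.

Now let $a_1=a_2=a$. By continuity we may assume $r\notin\{1/2,1,2\}$. On $\Z^2$, set
\[
g(j,k)=\frac{j+k}{1-r}+\frac{a^{j+1}}{(1-a)(1-r)}-\frac{r^{k+2}\big(r^j+(1-\rho)2^{-j}\big)}{(1-r)^2(1-2r)} .
\]
Direct substitution shows that $g$ satisfies \eqref{step} everywhere, that $g(-1,k)=g(0,k)$, and that $g(k+1,k)=g(k,k+1)$. Hence $g(\min(j,k),\max(j,k))$ solves the same Poisson equation as $h$. The difference of two solutions is constant on each square $\{0,\dots,L\}^2$, by optional stopping at $\tau_L$. So $x_n$ and $v_n$ can be computed from $g$, which gives
\[
x_0=v_0=R_K,\qquad v_{n+1}=rv_n+1,\qquad x_{n+1}=rx_n+1-a^{K+1}.
\]
Therefore
\[
V=\frac{R_K}{1-rt}+\frac t{(1-t)(1-rt)},\qquad X=V-\frac{a^{K+1}t}{(1-t)(1-rt)},
\]
and \eqref{general} becomes \eqref{symm}.
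\end{proof}

\begin{remark}
The relation $R_K=g(K,K+1)-g(K,K)$ recovers \eqref{DFT}. The coefficient of $t$ in \eqref{symm} gives the effect of one extra waiting place for identical servers:
\[
1/B_{K,K+1}=1+1/(\rho B_K)-(2\rho)^{-K-1}.
\]
\end{remark}

\end{document}
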